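# Multipower variation for Brownian semistationary processes with rough or discontinuous volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the multipower variations of
$$Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,W(ds),$$
where $g(x)$ behaves like $x^\delta$ at the origin, for all powers and all $\delta\in(-\frac12,\frac12)$. For $\delta<\frac14$ we prove a stable central limit theorem. The positive volatility $\sigma$ may be any semimartingale, or a rough Volterra process with Hurst index above $\frac14$, and it may depend on $W$. The index $\frac14$ is sharp for every power variation except the quadratic one, for which any positive index suffices. At $\delta=\frac14$ the rate acquires a logarithm, and for $\delta>\frac14$ the limit is a renormalised square of the derivative of $Y$. The main tool is a multiscale Itô expansion of complex exponentials, with bounds that are uniform in the frequency.

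## 1. Introduction

Brownian semistationary ($\mathcal{BSS}$) processes were proposed in [4] as models for turbulent velocities. Without drift they have the form
$$Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,W(ds).\tag{1.1}$$
When $g(x)$ behaves like $x^\delta$ near $0$ and $0<|\delta|<\frac12$, the process $Y$ is not a semimartingale. Inference on the volatility $\sigma$ then rests on the stable central limit theorem for multipower variation of Barndorff-Nielsen, Corcuera and Podolskij [3, Theorem 4]. Let $p_*$ be the smallest power involved and $\gamma$ the Hölder exponent of $\sigma$. That theorem requires
$$\gamma(p_*\wedge1)>\tfrac12,\qquad (1-2\delta)(p_*\wedge 1)>1.\tag{1.2}$$
This excludes all $\delta>0$, all powers up to $\frac12$, and volatilities that are diffusions, have jumps or are rough. For constant $\sigma$, in contrast, the only restriction is $\delta<\frac14$.

We show that for positive $\sigma$ the theorem holds in the full Gaussian range: all powers and all $\delta<\frac14$. The volatility may be any $C^2$ function of semimartingales, of processes with Hölder exponent above $\frac12$, and of Volterra processes with Hurst index above $\frac14$. Neither exponent can be lowered. We also improve (1.2) for volatilities that may vanish, and we find the limits for $\delta\in[\frac14,\frac12)$.

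Section 2 fixes notation and reviews earlier work. Section 3 contains the conditions and the limit theorems. Examples and counterexamples are in Section 4, and the realised variation ratio is treated in Section 5. Section 6 lists what remains open. The proofs are collected in Section 7.

## 2. Multipower variation

Let $G$ be the Gaussian process (1.1) with $\sigma\equiv1$. Put $\Delta_i^nY=Y_{i/n}-Y_{(i-1)/n}$, $\tau_n^2=E|\Delta_1^nG|^2$ and $r_n(j)=\operatorname{cor}(\Delta_1^nG,\Delta_{1+j}^nG)$. For $\mathbf p=(p_1,\dots,p_k)\in[0,\infty)^k$ with total power $p=p_1+\dots+p_k>0$, set $f(x)=\prod_j|x_j|^{p_j}$ and
$$V(Y,\mathbf p)^n_t=\frac1{n\tau_n^{p}}\sum_{i=1}^{[nt]-k+1}f(\Delta_i^nY,\dots,\Delta^n_{i+k-1}Y).$$
With $\rho^{(n)}_{\mathbf p}=\tau_n^{-p}Ef(\Delta_1^nG,\dots,\Delta_k^nG)$, our object is the error in the law of large numbers,
$$D(\mathbf p)^n_t=V(Y,\mathbf p)_t^n-\rho_{\mathbf p}^{(n)}\int_0^t|\sigma_s|^p\,ds .$$
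For several vectors $\mathbf p^1,\dots,\mathbf p^d$, the total powers are denoted $p^1,\dots,p^d$.

The Gaussian case is governed by the following condition.

**(G)** $r_n(j)\to\rho(j)$, the correlation function of a non-degenerate stationary standard Gaussian sequence $(Q_i)$. For each $T$ there is a summable sequence that dominates $r_n(j)^2$ for $j\le nT$.

By [3, Theorem 2], (G) implies
$$\sqrt n\big(V(G,\mathbf p^j)_t^n-\rho^{(n)}_{\mathbf p^j}t\big)_{j\le d}\xrightarrow{\mathcal L}\Sigma^{1/2}B_t.\tag{2.1}$$
Here $B$ is a $d$-dimensional Brownian motion, and $\Sigma$ is the long-run covariance matrix of the stationary sequence $\big(\prod_l|Q_{i+l}|^{p^j_l}\big)_{j\le d}$. Gaussian limit theorems in the long-memory range go back to [12] and the work cited there.

For stochastic $\sigma$, the closest results known to us are the following.

- Corcuera, Hedevang, Pakkanen and Podolskij [9] reach $\delta>0$ by passing to higher-order differences. They keep the first condition in (1.2), and for ordinary increments they assume $\delta<0$. The general theorem on weighted sums in [10] also needs a Hölder exponent above $\frac12$.
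- Chong, Delerue and Li [6] allow $\sigma$ to contain a continuous Itô semimartingale, for smooth test functions and $\delta<0$. In their model an additional semimartingale is added to $Y$. It is conjectured in [6, 7] that rough volatility can be allowed for quadratic functionals; see also [8].
- Chong [5] proves a central limit theorem for $C^4$ functionals of the multiplicative stochastic heat equation, when its temporal regularity exceeds $\frac14$. Liu and Wang [16] treat power variations of processes controlled by a fractional Brownian motion. The threshold $\frac14$ already occurs for the weighted variations in [17].

## 3. Multipower variation for $\mathcal{BSS}$ processes

### 3.1. Conditions

We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\mathbb R},P)$ with the usual conditions. It carries a finite-dimensional standard $(\mathcal F_t)$-Brownian measure $\mathbf W$ with first component $W$.

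The standing assumptions are those of [3]. The kernel $g\in L^2$ is nonzero, vanishes on $(-\infty,0]$ and is $C^1$ on $(0,\infty)$. For some $x_0\ge1$, $|g'|$ is non-increasing and square integrable on $(x_0,\infty)$. The process $\sigma$ is adapted and càdlàg, (1.1) exists, and $\int_1^\infty g'(x)^2\sigma_{-x}^2\,dx<\infty$ a.s.

Define
$$h(x)=h_n(x)=\frac{g(x/n)-g((x-1)/n)}{\sqrt n\,\tau_n},\qquad\text{so that }\int h^2=1 .$$
We use two conditions on the kernel.

**(K$_\beta$)** $\int_x^\infty h_n^2\le Cx^{-\beta}$ for $1\le x\le n$.

**(S$_\delta$)** $\delta\in[\frac14,\frac12)$, $g(0+)=0$, and $g'(x)\sim c_gx^{\delta-1}$ as $x\downarrow0$, with $c_g\neq0$.

The integral in (K$_\beta$) is $\pi^n((x/n,\infty))$ in the notation of [3]. So (K$_\beta$) is the tail condition of that paper in uniform form, with $\beta=-\lambda$. Typically $\beta=1-2\delta$.

We now describe the volatility. Fix $T>0$. For a random family $(A_{s,t})$ and $0<\Delta\le T$, let
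$$[A]_r(\Delta)=\sup\Big(\Delta\sum_jE|A_{s_j,t_j}|^r\Big)^{1/r},$$
where the supremum is over deterministic points of $[0,T]$ with $s_j\le t_j\le s_j+\Delta\le s_{j+1}$. For a process $S$, the symbol $[S]_r$ refers to the family $S_t-S_s$.

An adapted process $Z$ has *type* $(H,\theta)$, with $H,\theta>0$, if
$$\|Z_t-Z_s\|_2\le C(t-s)^H,\qquad \big\|E[Z_t-Z_s\mid\mathcal F_{s-x}]\big\|_2\le C(t-s)^{H+\theta}x^{-\theta}\tag{3.1}$$
for $0\le s\le t\le T$ and $0<x\le s$. This property persists when $\theta$ is decreased.

The next notion is a stochastic variant of Gubinelli's controlled paths [11].

**Definition.** Let $\alpha\in(0,1)$. An adapted càdlàg process $S$ on $[0,T]$ is *$\alpha$-regular* if $[S]_2(\Delta)\le C\Delta^\gamma$ for some $\gamma>\alpha/2$, and there is $r>1$ with the following property. For each $\varepsilon>0$ there is a finite decomposition
$$S_t-S_s=\sum_jb_s^j(Z^j_t-Z^j_s)+R_{s,t},\qquad\limsup_{\Delta\downarrow0}\Delta^{-\alpha}[R]_r(\Delta)\le\varepsilon,\tag{3.2}$$
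in which:

- each $Z^j_t$ is the integral of a deterministic function against $\mathbf W$;
- $Z^j$ has a type $(H_j,\theta_j)$ with $H_j>\alpha/2$ and $H_j+\theta_j>\alpha$;
- $b^j$ is bounded and adapted, and $[b^j]_2(\Delta)\le C\Delta^{\theta_j}$.

**(V$_\alpha$)** For every $T$, outside an event of arbitrarily small probability, $\sigma$ agrees on $[0,T]$ with an $\alpha$-regular process taking values in a compact subset of $(0,\infty)$.

Proposition 1 below verifies this condition for the usual models.

### 3.2. Limit theorems

Stable convergence is functional, in the locally uniform topology. The Brownian motion $B$ is defined on an extension of the space and is independent of $\mathcal F$.

**Theorem 1.** *Assume (G), (K$_\beta$) for some $\beta>\frac12$, and (V$_{1/2}$). Then, for arbitrary $\mathbf p^1,\dots,\mathbf p^d$,*
$$\sqrt n\,\big(D(\mathbf p^j)^n_t\big)_{j\le d}\xrightarrow{\ \mathrm{st}\ }\int_0^t\operatorname{diag}\big(|\sigma_s|^{p^1},\dots,|\sigma_s|^{p^d}\big)\,\Sigma^{1/2}\,dB_s .\tag{3.3}$$

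In the next two theorems $\sigma$ may vanish or change sign.

**Theorem 2.** *Assume (G) and (K$_\beta$), and let the paths of $\sigma$ be locally Hölder continuous of order $\gamma\le1$. Then (3.3) holds provided that, for every $j$,*
$$\gamma(p^j\wedge1)>\tfrac12,\qquad\beta(p^j\wedge2)>1 .$$

Compared with (1.2), the total power replaces the smallest one, and the second condition saturates at $2$ instead of $1$.

**Theorem 3.** *Assume (G) and (K$_\beta$) for some $\beta>\frac12$. Suppose that on each $[0,T]$ the process $\sigma^2$ has a type $(H,\theta)$ with $H+\theta>\frac12$. Then (3.3) holds for the realised quadratic variation, that is, for $d=k=1$ and $p=2$.*

Here $H>0$ may be arbitrarily small. This confirms the conjecture of [6, 7] for quadratic variation when the additional semimartingale is absent.

For the remaining values of $\delta$, define
$$\lambda_{\mathbf p}=\frac{d^2}{dx^2}\,E\prod_{j=1}^k|Q_j+x|^{p_j}\Big|_{x=0},$$
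where $Q$ is fractional Gaussian noise with Hurst index $\delta+\frac12$. For $k=1$ this equals $pE|Q_1|^p$.

**Theorem 4.** *Assume (S$_\delta$), and (V$_\alpha$) for some $\alpha>1-2\delta$.*

*(i) If $\delta=\frac14$, then*
$$\sqrt{n/\log n}\;D(\mathbf p)^n_t\xrightarrow{\ \mathrm{st}\ }\tfrac38\lambda_{\mathbf p}\int_0^t\sigma_s^p\,dB_s,$$
*jointly for finitely many $\mathbf p$, with the same one-dimensional $B$.*

*(ii) If $\delta>\frac14$, then the processes*
$$\mathcal R^\varepsilon_t=\int_\varepsilon^{t\vee\varepsilon}\sigma_{s-\varepsilon}^{p-2}\bigg\{\Big(\int_{-\infty}^{s-\varepsilon}g'(s-u)\sigma_uW(du)\Big)^2-\sigma_{s-\varepsilon}^2\int_\varepsilon^\infty g'(x)^2dx\bigg\}ds$$
*converge as $\varepsilon\downarrow0$, uniformly on compacts in probability (ucp), to a process $\mathcal R$. Moreover,*
$$(n\tau_n)^2D(\mathbf p)^n_t\xrightarrow{\ \mathrm{ucp}\ }\tfrac12\lambda_{\mathbf p}\mathcal R_t .$$

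The rate $(n\tau_n)^2$ is of order $n^{1-2\delta}$. For $\sigma\equiv1$, the process $\mathcal R$ lies in the second Wiener chaos, like the Rosenblatt process.

*Proofs.* See Section 7.

### 3.3. Discussion of assumptions

**Proposition 1.** *Let $\sigma_t=\varphi(S^1_t,\dots,S^m_t)$ for $t\ge0$, with $\varphi\in C^2(\mathbb R^m)$ and $\inf_{[0,T]}\sigma>0$ a.s. for all $T$. Then (V$_\alpha$) holds, possibly after extending the space and $\mathbf W$, if each $S^j$ is of one of the following kinds.*

*(a) An arbitrary semimartingale, provided $\alpha\le\frac12$.*

*(b) An adapted process whose paths are locally Hölder continuous of some order greater than $\alpha$.*

*(c) A Volterra process*
$$S_t=\int_{u_0}^t\big(\tilde g(t-u)-\tilde g(-u)\big)v_u\,W^l(du),\qquad u_0\in\{-\infty,0\}.$$
*Here $\tilde g=0$ on $(-\infty,0]$ and $|\tilde g(x)|+x|\tilde g'(x)|\le Cx^{H-1/2}$ for $x>0$, with $\alpha/2<H<1$. The process $v$ is bounded and predictable, and $\|v_t-v_s\|_2\le C|t-s|^\theta$ for some $\theta>0$ with $H+\theta>\alpha$.*

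The proof also shows that the process in (c) has type $(H,1-H)$ for every $H\in(0,1)$ and every bounded predictable $v$. Thus Theorem 3 needs no regularity of the volatility of volatility.

Concerning the kernel, for $x\ge2$ we have
$$\int_x^\infty h_n^2\le(n\tau_n)^{-2}\int_{(x-1)/n}^\infty g'^2 .\tag{3.4}$$
Suppose $|g'|$ is regularly varying at $0$ with index $\delta-1$, where $|\delta|<\frac12$. Then $\tau_n^2\ge C^{-1}n^{-3}g'(1/n)^2$. Hence (3.4), Karamata's theorem and Potter's bounds give (K$_\beta$) for every $\beta<1-2\delta$. Sufficient conditions for (G), valid for $\delta<\frac14$, are given in [3, Section 4.3].

Under (S$_\delta$), put $\Gamma(t)=\int_0^\infty g'(x)g'(x+|t|)\,dx$. By dominated convergence, $\Gamma(t)$ is asymptotic to a positive multiple of $|t|^{2\delta-1}$ as $t\to0$, and it is bounded on compact sets not containing $0$. The covariance of two increments of $G$ is the integral of $\Gamma(s-t)$ over the product of the two intervals. Consequently
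$$(n\tau_n)^2\asymp n^{1-2\delta},\qquad|r_n(j)|\le Cj^{2\delta-1}\quad(1\le j\le nT),\qquad \frac{r_n(j)}{\rho(j)}\to1\ \text{ as }\ \frac{j+1}n\to0,\tag{3.5}$$
where $\rho$ is the correlation function of fractional Gaussian noise. By (3.4), (K$_{1-2\delta}$) holds.

## 4. Examples

Consider the gamma kernel $g(x)=x^\delta e^{-x}$ with $0<|\delta|<\frac12$. Dominated convergence gives $\tau_n\asymp n^{-\delta-1/2}$ and $h_n\to h_\infty$ in $L^2$, where $h_\infty$ is a multiple of $x_+^\delta-(x-1)_+^\delta$. The $h_n$ have a common $L^2$ majorant equal to $Cx^{\delta-1}$ for $x>2$. Therefore (K$_{1-2\delta}$) holds and $|r_n(j)|\le Cj^{\max(\delta,2\delta)-1}$. So (G) holds for $\delta<\frac14$, and (S$_\delta$) holds otherwise.

As an example with feedback, let $Y$ solve
$$Y_t=\int_0^tg(t-s)\varphi(Y_s)\,W(ds),$$
with $\varphi$ positive, bounded, Lipschitz and $C^2$. Proposition 1(c) applies with $H=\theta=\delta+\frac12$. Theorems 1 and 4 therefore describe all multipower variations of $Y$ when $\delta>-\frac14$.

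The next result shows that the thresholds cannot be relaxed.

**Theorem 5.** *Let $g$ be the gamma kernel with $\delta\in(-\frac12,\frac14)\setminus\{0\}$. The conclusion (3.3) fails in each of the following cases.*

*(i) $k=1$ and $p=2$, for a suitable deterministic positive $\sigma$ that is Hölder continuous of order $\frac12$.*

*(ii) $k=1$, $p\ne2$, and $\sigma_t^p=2+\sin(\Theta+B^{1/4}_t)$. Here $B^{1/4}$ is a fractional Brownian motion with Hurst index $\frac14$, $\Theta$ is uniform on $[0,2\pi]$, and $\Theta$, $B^{1/4}$, $W$ are independent.*

*(iii) $(1-2\delta)p\le1$, for a suitable smooth deterministic $\sigma\geq0$.*

Thus, for $\alpha=\frac12$, the exponents in Proposition 1(b) and (c) are optimal. Part (iii) shows that positivity cannot be dropped from Theorem 1. Together with Theorem 4, it also shows that the condition on $\beta$ in Theorem 2 is optimal.

## 5. An application

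The realised variation ratio is $RVR^n_t=\frac\pi2V(Y,(1,1))_t^n/V(Y,(2,0))^n_t$. Let $\psi(x)=\sqrt{1-x^2}+x\arcsin x$, so that $\frac\pi2\rho^{(n)}_{(1,1)}=\psi(r_n(1))$. Then
$$RVR_t^n-\psi(r_n(1))=\frac{\frac\pi2D(1,1)^n_t-\psi(r_n(1))D(2,0)_t^n}{V(Y,(2,0))_t^n}.$$
Under the assumptions of Theorem 1 we obtain, for $t>0$,
$$\sqrt n\big(RVR^n_t-\psi(r_n(1))\big)\xrightarrow{\ \mathrm{st}\ }\Big(\frac\pi2,-\psi(\rho(1))\Big)\Sigma^{1/2}\frac{\int_0^t\sigma_s^2\,dB_s}{\int_0^t\sigma_s^2\,ds}.$$
This extends the result of [3, Section 6] from $\delta<0$ to $\delta<\frac14$, and to all volatilities covered by Proposition 1 with $\alpha=\frac12$.

## 6. Conclusion and outlook

For positive volatility, the rates and the transition at $\delta=\frac14$ are those of the Gaussian case, whatever the powers. The obstructions in Theorem 5 are resonance of $\sigma$ with the sampling grid, a convexity bias at Hurst index $\frac14$, and zeros of $\sigma$.

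Some questions remain. We have not analysed drifts, although a drift whose effect on $V$ is negligible at the relevant rate can of course be added. At the single value $\delta=\frac14$ we need $\alpha>\frac12$, so Proposition 1(a) is not available there. We also do not know whether the condition $\alpha>1-2\delta$ in Theorem 4 is optimal.

## 7. Proofs

The argument has four parts.

1. We write $f$ as a superposition of hyperbolic cosines with finite total weight. Estimates uniform in the frequency then apply to all powers.
2. We expand each summand over dyadic distances into the past, freezing the volatility separately at each distance.
3. To first order, the freezing error is an odd functional of the noise. A second dyadic expansion shows that it averages out.
4. The remaining martingales are compared with those of the Gaussian process $G$.

Smoothing by conditioning on the remote past is familiar from Ho and Hsing [13]. The separate treatment of martingale parts and conditional means on dyadic scales is in the spirit of Lê's stochastic sewing lemma [15].

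### 7.1. Some notation

Fix an integer $T$ and let $n$ be large. Constants $C$ do not depend on $n$, nor on the indices, scales and frequencies introduced below. In each of Theorems 1–4, (K$_\beta$) holds and $r_n$ has a non-degenerate limit. In Theorem 4 we take $\beta=1-2\delta$.

**Localisation.** Stochastic integrals agree a.s. on any event where their integrands agree. We may therefore alter $\sigma$ on an event of small probability. For $s<-x_0$ we multiply $\sigma_s$ by the indicator of $\{\int_{-\infty}^sg'(-u)^2\sigma_u^2du\le m\}$, and on $[-x_0,T]$ we truncate. Thus we assume that $\sigma$ is bounded on $[-x_0,T]$ and that $\int_{x_0}^\infty g'(x)^2\sigma_{-x}^2dx\le C$.

In Sections 7.2–7.4 we also assume that $\sigma$ is positive and $\alpha$-regular on $[0,T]$, and that $c=\sigma^2$ takes values there in a compact interval $J\subset(0,\infty)$ containing $1$. Then $c$ is $\alpha$-regular too, by the first step of Section 7.6.

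**Rescaled time.** We write $\sigma_u$, $\mathcal F_u$, $Z_u$, $b_u$ for the values at time $u/n$, and $\mathbf W$ for the correspondingly rescaled standard Brownian measure. The letters $s,t$ still denote original time. Put $\mathbf h(y)=(h(y-k+1),\dots,h(y))$ and
$$X_i(y)=\int_{-\infty}^{i-y}\mathbf h(i-u)\sigma_u\,dW_u,\qquad G_i(y)=\int_{-\infty}^{i-y}\mathbf h(i-u)\,dW_u .$$
Then $nV(Y,\mathbf p)^n_t=\sum_{i=k}^{[nt]}f(X_i(0))$. For $k\le i\le nT$ and $0\le y\le i+n$,
$$\int_{-\infty}^{i-y}|\mathbf h(i-u)|^2(1+\sigma_u^2)\,du\le C(1+y)^{-\beta}.\tag{7.1}$$
Indeed, (K$_\beta$) covers everything except the contribution of $\sigma_u^2$ for $u<-nx_0$. By monotonicity of $|g'|$, that contribution is at most $C(n\tau_n)^{-2}$. Choose $\varepsilon\le1$ with $\int_\varepsilon^\infty g'^2>0$. Fatou's lemma gives $\liminf(n\tau_n)^2\int_{\varepsilon n}^\infty h^2>0$, so $(n\tau_n)^{-2}\le Cn^{-\beta}$.

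By (7.1), the variables $(1+y)^{\beta/2}X_i(y)$ and $(1+y)^{\beta/2}G_i(y)$ are uniformly sub-Gaussian.

**Scales.** For $z\in\mathbb C^k$ let $h_z=z\cdot\mathbf h$, with the bilinear product, and $I(y)=\int_0^y|h_z|^2$. By non-degeneracy and (K$_\beta$), there are an integer $K\ge k$ and $c_1>0$ with
$$I(K)\ge c_1|z|^2.\tag{7.2}$$
Given an integer $N\in[K,nT]$, the *scales* are $0$, the numbers $K,2K,4K,\dots$ that are below $N$, and $N$. Unless stated otherwise, $N=nT$.

A *step* $(\ell,L)$ is a pair of consecutive scales, and $\sum_L$ denotes a sum over steps. Note that $1+y\asymp L$ for $y\in[\ell,L]$. Arrays attached to a step are indexed by $L\le i\le nT$. The largest scale not exceeding $i$ is denoted $L(i)$.

**Norms.** For an array $\xi=(\xi_i)$ put
$$\|\xi\|_{r,n}=\Big(\frac1n\sum_iE|\xi_i|^r\Big)^{1/r},\qquad\mathcal S(\xi)=E\max_j\Big|\sum_{i\le j}\xi_i\Big|.$$
Splitting the indices into residue classes modulo $m$ shows that, for deterministic $u_i\in[i-m,i]$,
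$$\big\|(A_{(i-m)/n,\,u_i/n})_{i\ge m}\big\|_{r,n}\le[A]_r(m/n).\tag{7.3}$$

### 7.2. Preliminary results

**Lemma 1.** *If each $\xi_i$ is $\mathcal F_i$-measurable, then for every integer $m\geq1$,*
$$\mathcal S(\xi)\le C\sqrt{nm}\,\|\xi\|_{2,n}+\sum_iE\big|E[\xi_i\mid\mathcal F_{i-m}]\big|.$$

*Proof.* Within a residue class modulo $m$, the variables $\xi_i-E[\xi_i|\mathcal F_{i-m}]$ are martingale differences. Apply Doob's inequality in each class, and the Cauchy–Schwarz inequality across the classes. ∎

**Lemma 2.** *There is a complex measure $\nu$ of finite total variation on $\mathcal Z=\{z\in\mathbb C^k:\max_j|\operatorname{Re}z_j|\le1\}$ such that $f(x)=\int\cosh(z\cdot x)\,\nu(dz)$.*

*Proof.* For $q>0$, the function $\phi(x)=|x|^q/\cosh x$ belongs to $L^1\cap W^{1,r}$ for some $r\in(1,2]$. By the Hausdorff–Young inequality, $(1+|\xi|)\hat\phi(\xi)\in L^{r/(r-1)}$. Hölder's inequality then gives $\hat\phi\in L^1$. By Fourier inversion, $|x|^q$ is an integral of the functions $e^{(\pm1+\mathrm i\xi)x}$ against a finite measure. Multiply over the coordinates and use that $f$ is even. ∎

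For $y\in[0,\infty]$ let $\xi_y$ be centred Gaussian with covariance $\int_0^y\mathbf h\mathbf h^\top$. Define
$$e(c,y)=\exp\Big(\frac c2\int_0^yh_z^2\Big),\qquad\Phi(x,c,y)=Ef(x+\sqrt c\,\xi_y)=\int\cosh(z\cdot x)\,e(c,y)\,\nu(dz),$$
$$\Psi(x,c,y)=\Phi(x,c,y)-\Phi(0,c,\infty),\qquad\Psi_i(\ell)=\Psi(X_i(\ell),c_{i-\ell},\ell).$$
In particular, $\Psi_i(0)=f(X_i(0))-\rho^{(n)}_{\mathbf p}\sigma_i^p$.

Put $c_0=\frac18\min J$. Since $\operatorname{Re}(w^2)=2(\operatorname{Re}w)^2-|w|^2$, we have, uniformly in $z\in\mathcal Z$,
$$\|e(\cdot,y)\|_{C^2(J)}\le Ce^{-2c_0I(y)}.\tag{7.4}$$
For $y\ge K$, (7.2) shows that a factor $e^{-c_0I(y)}$ absorbs any power of $|z|$. For every scale $\ell$,
$$\int_\ell^\infty e^{-c_0I(y)}|h_z(y)|^2dy+\|e(\cdot,\ell)-e(\cdot,\infty)\|_{C^2(J)}\le C(1+\ell)^{-\beta}.\tag{7.5}$$
For $\ell=0$ the integral is at most $1/c_0$, because $I'=|h_z|^2$. This is the reason no smoothness of $f$ is needed. For $\ell\ge K$, use (7.1) and (7.2). The bound on the second term follows from $\partial_ye=\frac c2h_z^2e$.

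Write $U_i(y)=z\cdot X_i(y)$. By (7.1), for $z\in\mathcal Z$ and every $q<\infty$,
$$\|\sinh U_i(y)\|_q^2+\|\cosh U_i(y)-1\|_q\le C\min\{1,|z|^2(1+y)^{-\beta}\}.\tag{7.6}$$

By (7.4) and (7.5), for almost every $y$ the derivative of $\Phi(\cdot,c,y)$ in the direction $\mathbf h(y)$ exists and equals
$$\mu(x,c,y)=\int\sinh(z\cdot x)\,e(c,y)h_z(y)\,\nu(dz).$$
Homogeneity of $f$ gives
$$a\,\mu(ax,a^2,y)=a^p\mu(x,1,y).\tag{7.7}$$
Put $\mu_i(u)=\mu(G_i(i-u),1,i-u)$, and for a step $(\ell,L)$ define
$$M_i^L=\int_{i-L}^{i-\ell}\mu(X_i(i-u),c_{i-L},i-u)\,\sigma_u\,dW_u,\qquad\tilde M_i^L=\int_{i-L}^{i-\ell}\sigma_u^p\,\mu_i(u)\,dW_u .$$
Apply the Burkholder inequality for fixed $z$, use (7.4)–(7.6), and integrate against $|\nu|$. This gives
$$\|M_i^L\|_q+\|\tilde M_i^L\|_q+\|\Psi_i(L)\|_q\le CL^{-\beta}.\tag{7.8}$$
The same bound holds for the running maxima of the two integrals. These estimates also justify exchanging $\nu$-integrals with stochastic integrals.

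**Lemma 3.** *There is $\kappa>0$ such that, for every step and every $y\in[\ell,L]$,*
$$\|X_i(y)-\sigma_{i-L}G_i(y)\|_{4,n}\le CL^{-\beta/2}(L/n)^\kappa .$$
*This uses only (7.1), boundedness of $\sigma$, and $[\sigma]_2(\Delta)\le C\Delta^\gamma$ for some $\gamma>0$.*

*Proof.* Cut $(-\infty,i-y]$ at the points $i-m$, for $m=L,2L,4L,\ldots\le i$. The piece with left endpoint $i-m$ contributes
$$\int\mathbf h(i-u)(\sigma_u-\sigma_{i-m})\,dW_u+(\sigma_{i-m}-\sigma_{i-L})\int\mathbf h(i-u)\,dW_u .\tag{7.9}$$
By the Burkholder and Hölder inequalities and (7.3), its $\|\cdot\|_{4,n}$ norm is at most
$$Cm^{-\beta/2}[\sigma]_8(m/n)\le Cm^{-\beta/2}(m/n)^{\gamma/4}.$$
The unbounded piece has $L^4$ norm at most $Ci^{-\beta/2}$. Summing gives the claim for any $\kappa<\min(\beta/2,\gamma/4,1/4)$. ∎

### 7.3. The multiscale expansion

The next lemma is the central estimate. Let $\alpha'=\min\{\alpha,(\alpha+\beta)/2\}$.

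**Lemma 4.** *There is a bounded function $\omega$ on $(0,T]$, with $\omega(\Delta)=o(\Delta^{\alpha'})$, such that the following holds. For every step $(\ell,L)$, every $y\in[\ell,L]$, every complex $\phi\in C^1(J)$ and every $z\in\mathbb C^k$ with $|\operatorname{Re}z|\le kL^{\beta/2}$,*
$$\mathcal S\Big(\phi(c_{i-L})\cosh(U_i(y))\,(c_{i-y}-c_{i-L})\Big)\le n\,\omega(L/n)\,\|\phi\|_{C^1}\,\Lambda,$$
*where $\Lambda=1+|z|L^{-\beta/2}e^{-c_0(I(L)-I(y))}$.*

*Proof.* Assume $\|\phi\|_{C^1}=1$ and insert a decomposition (3.2) of $c$. By (7.1), $\operatorname{Re}U_i(x)$ is uniformly sub-Gaussian for $x\ge y$. So the remainder $R$ contributes at most $Cn[R]_r(L/n)$, with $C$ independent of the decomposition.

Fix one pair $(b,Z)$ of the decomposition, with exponents $H,\theta$. Put
$$\kappa=\min(\theta,\gamma,\beta/2,1/2),\qquad F_u=\phi(c_u)b_u,$$
$$\zeta_i=(L/n)^{-H}(Z_{i-y}-Z_{i-L})=\int_{-\infty}^{i-y}\chi_i(u)\cdot d\mathbf W_u .$$
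Then $H+\kappa>\alpha'$ and $[F]_2(\Delta)+[\sigma]_2(\Delta)\le C\Delta^\kappa$. The functions $\chi_i$ are deterministic and bounded in $L^2$. It suffices to prove
$$\mathcal S\big(F_{i-L}\,\zeta_i\cosh U_i(y)\big)\le Cn\Lambda\,(L/n)^\kappa\big(1+\log(nT/L)\big).\tag{7.10}$$
Indeed, each decomposition then yields an admissible function $C[R]_r(\Delta)+o(\Delta^{\alpha'})$, and we let $\omega$ be their infimum.

*Step 1: reduction to an odd exponential.* By Cauchy's formula,
$$\zeta\cosh U=\frac1{2\pi\mathrm i}\oint_{|w|=1}\sinh(U+w\zeta)\,\frac{dw}{w^2}.$$
Fix $w$ with $|w|=1$. For $x\ge y$ set $V_i(x)=U_i(x)+wE[\zeta_i|\mathcal F_{i-x}]$. We must bound $\mathcal S(F_{i-L}\sinh V_i(y))$.

The martingale $u\mapsto V_i(i-u)$ has bilinear bracket $A_i(\sigma_u,u)\,du$, where
$$A_i(a,u)=a^2h_z(i-u)^2+2aw\,h_z(i-u)\chi_i^1(u)+w^2|\chi_i(u)|^2 .$$
Let $\bar I(x)=I(x)-I(y)$ and
$$\mathcal E_i(a,x)=\exp\Big(\frac12\int_{i-x}^{i-y}A_i(a,u)\,du\Big).$$
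Since $\int_y^\infty(\operatorname{Re}h_z)^2\le C$, the real part of the exponent is at most $C-a^2\bar I(x)/2+C\bar I(x)^{1/2}$. Hence, for $a^2\in J$,
$$|\mathcal E_i(a,x)|+|\partial_a\mathcal E_i(a,x)|\le Ce^{-2c_0\bar I(x)}.\tag{7.11}$$

We always have $\|\sinh V_i(x)\|_2\le C$. For $L\le x\le i$, (7.1) and (3.1) also bound this norm by $C(|z|x^{-\beta/2}+(L/x)^\theta)$. Therefore
$$e^{-c_0\bar I(x)}\|\sinh V_i(x)\|_2\le C\Lambda\Big(\frac L{x\vee L}\Big)^\kappa,\qquad y\le x\le i .\tag{7.12}$$

*Step 2: telescoping.* Let $m_0=y$, and $m_j=2^{j-1}L$ for $j\ge1$. Put $\Xi_i^0=F_{i-L}\sinh V_i(y)$. For $j\geq 1$ with $m_j\le i$, put
$$\Xi_i^j=F_{i-m_j}\sinh(V_i(m_j))\,\mathcal E_i(\sigma_{i-m_j},m_j).$$
Fix $j\ge1$ and write $m'=m_{j-1}$, $m=m_j$ and $a=\sigma_{i-m}$. By Itô's formula, $\Xi_i^{j-1}-\Xi_i^j$ is the sum of three terms:

- a stochastic integral over $[i-m,i-m']$, which has zero mean given $\mathcal F_{i-m}$;
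- the drift
$$\frac{F_{i-m}}2\int_{i-m}^{i-m'}\sinh(V_i(i-u))\,\mathcal E_i(a,i-u)\,\big(A_i(\sigma_u,u)-A_i(a,u)\big)\,du;$$
- if $j\ge2$, the term $\sinh(V_i(m'))\big\{F_{i-m'}\mathcal E_i(\sigma_{i-m'},m')-F_{i-m}\mathcal E_i(a,m')\big\}$.

We have
$$|A_i(\sigma_u,u)-A_i(a,u)|\le C|\sigma_u-a|\big(|h_z(i-u)|^2+|\chi_i(u)|^2\big).$$
The integral of the last bracket against $e^{-c_0\bar I(i-u)}du$ is bounded. By (7.11), (7.12) and the Cauchy–Schwarz inequality, the last two terms therefore have $L^1$ norm at most
$$C\Lambda(L/m)^\kappa\sup_{u\in[i-m,i]}\big(\|\sigma_u-\sigma_{i-m}\|_2+\|F_u-F_{i-m}\|_2\big).$$
By (7.3), the sum of these bounds over $i$ is at most $Cn\Lambda(L/n)^\kappa$.

Also $\|\Xi_i^{j-1}-\Xi^j_i\|_2\le C\Lambda(L/m)^\kappa$. Since $\kappa\le\frac12$, Lemma 1 gives
$$\mathcal S(\Xi^{j-1}-\Xi^j)\le C\Lambda\big(\sqrt{nm}\,(L/m)^\kappa+n(L/n)^\kappa\big)\le Cn\Lambda(L/n)^\kappa .$$
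There are $O(1+\log(nT/L))$ values of $j$. The last term of the telescoping sum for the index $i$ has norm at most $C\Lambda(L/i)^\kappa$, and these norms add up to at most $Cn\Lambda(L/n)^\kappa$. This proves (7.10). ∎

Choose $r\in(1,2]$ with $2\gamma/r>\alpha$, and enlarge $\omega$ so that $\omega(\Delta)\ge\Delta^{2\gamma/r}$. As $c$ is bounded, (7.3) gives
$$\|(c_{i-y}-c_{i-L})^2\|_{r,n}\le C\omega(L/n),\qquad 0\le y\le L.\tag{7.13}$$

**Lemma 5.** *For every $N\in[K,nT]$,*
$$E\sup_{t\le T}\Big|nD(\mathbf p)_t^n-\sum_L\sum_{i=L}^{[nt]}M_i^L-\sum_{i=N}^{[nt]}\Psi_i(N)\Big|\le C\sum_{i=1}^Ni^{-\beta}+Cn\sum_LL^{-\beta}\omega(L/n).$$

*Proof.* Fix a step and $z\in\mathcal Z$. Let $\psi_i(c)=\cosh(U_i(\ell))e(c,\ell)-e(c,\infty)$. Apply Itô's formula to $u\mapsto\cosh(U_i(i-u))\,e(c_{i-L},i-u)$ on $[i-L,i-\ell]$, and integrate against $\nu$. The result is
$$\Psi_i(\ell)-\Psi_i(L)=M_i^L+\int(\varrho_i'+\varrho_i'')\,\nu(dz),\tag{7.14}$$
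where
$$\varrho_i'=\frac12\int_\ell^Le(c_{i-L},y)\cosh(U_i(y))(c_{i-y}-c_{i-L})h_z(y)^2dy,\qquad\varrho_i''=\psi_i(c_{i-\ell})-\psi_i(c_{i-L}).$$
We claim that, uniformly in $z\in\mathcal Z$,
$$\mathcal S(\varrho')+\mathcal S(\varrho'')\le CnL^{-\beta}\omega(L/n).\tag{7.15}$$

For $\varrho'$, apply Lemma 4 with $\phi=e(\cdot,y)$. By (7.4) and (7.2),
$$\|\phi\|_{C^1}\Lambda\le Ce^{-c_0I(y)}\big(1+|z|e^{-c_0I(L)}\big)\le Ce^{-c_0I(y)}.$$
Now integrate in $y$ and use (7.5).

For $\varrho''$, write
$$\psi_i(c)=\{e(c,\ell)-e(c,\infty)\}+(\cosh U_i(\ell)-1)\,e(c,\ell).$$
By (7.4)–(7.6), $\|\sup_J|\psi_i''|\|_q\le CL^{-\beta}$ for all $q$. Taylor's formula and (7.13) let us replace $\varrho_i''$ by $\psi_i'(c_{i-L})(c_{i-\ell}-c_{i-L})$. The part in braces is handled by (7.5) and Lemma 4 at frequency $0$.

The other part of $\psi_i$ does not depend on $c$ if $\ell=0$. So let $\ell\ge K$ and $z\neq0$, and put $\phi=\partial_ce(\cdot,\ell)$ and $R=L^{\beta/2}/|z|$. If $R\ge2$, we use
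$$\cosh U-1=\frac1{2\pi\mathrm i}\oint_{|w|=R}\frac{\cosh(wU)}{w(w^2-1)}\,dw .$$
The measure in this formula has total variation at most $2R^{-2}$. Lemma 4 applies at the frequency $wz$, with $\Lambda\le2$. If $R<2$, we apply Lemma 4 at the frequencies $z$ and $0$, where $\Lambda\le1+R^{-1}\le6R^{-2}$. In both cases the bound is
$$Cn\,\omega(L/n)\,\|\phi\|_{C^1}|z|^2L^{-\beta},$$
and $\|\phi\|_{C^1}|z|^2\le C$. This proves (7.15).

For $i\ge K$, sum (7.14) over the steps with $L\le i$. The left side becomes $\Psi_i(0)-\Psi_i(L(i))$. For $i<N$ we have $\|\Psi_i(L(i))\|_1\le Ci^{-\beta}$ by (7.8). The indices $i<K$ contribute $O(1)$.

It remains to replace $\sum_i\sigma_i^p$ by $\int\sigma_u^p\,du$. For $y\in[0,1]$, Taylor's formula, (7.13) and Lemma 4 at frequency $0$ give
$$\mathcal S\big(c_{i-y}^{p/2}-c_{i-K}^{p/2}\big)\le Cn\,\omega(K/n).$$
Integrate over $y\in[0,1]$ and subtract the case $y=0$. ∎

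### 7.4. Proofs of Theorems 1 and 4

Let $a_n=\sqrt n$ if $\beta>\frac12$, and $a_n=\sqrt{n\log n}$ if $\beta=\frac12$. For every $\kappa>0$,
$$\sqrt n\sum_LL^{1/2-\beta}(L/n)^\kappa=o(a_n).\tag{7.16}$$
Define a continuous martingale, which does not involve $\sigma$, by
$$\mathcal N^n_t=\sum_L\sum_{i=L}^{nT}\int_{(i-L,i-\ell]\cap[0,nt]}\mu_i(u)\,dW_u,\qquad t\le T.$$
For any bounded $\sigma\ge0$,
$$E\sup_{t\le T}\Big|\int_0^t\sigma_s^p\,d\mathcal N_s^n-\sum_L\sum_{i=L}^{[nt]}\tilde M_i^L\Big|=o(a_n).\tag{7.17}$$
To see this, fix a step. The difference consists of the integrals with $nt<i<nt+L$, stopped at $nt$. While $nt$ ranges over an interval of length $L$, its supremum has $L^4$ norm at most $CL^{1-\beta}$, by (7.8). There are $O(n/L)$ such intervals. The overall supremum thus has $L^4$ norm at most $C(n/L)^{1/4}L^{1-\beta}$, and (7.16) applies with $\kappa=\frac14$.

**Lemma 6.** *Under the assumptions of Theorem 1 or of Theorem 4(i),*
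$$E\sup_{t\le T}\Big|nD(\mathbf p)^n_t-\int_0^t\sigma_s^p\,d\mathcal N^n_s\Big|=o(a_n).\tag{7.18}$$

*Proof.* Take $N=nT$ in Lemma 5. The sum of the $\Psi_i(N)$ then has at most one term. In Theorem 1 we have $\alpha'=\frac12<\beta$, so the bound of Lemma 5 is $o(\sqrt n)$, by dominated convergence over the steps. In Theorem 4(i) we have $\alpha'>\frac12=\beta$, so the bound is $O(\sqrt n)$.

By (7.17), it remains to compare $M^L$ with $\tilde M^L$. In the integrand of $M_i^L$, first replace $\sigma_u$ by $\sigma_{i-L}$. Next replace $X_i$ by $\sigma_{i-L}G_i$. By (7.7), the integrand is now $\sigma_{i-L}^p\mu_i(u)$. Finally replace $\sigma_{i-L}^p$ by $\sigma_u^p$.

We have $\|\sigma_{i-y}-\sigma_{i-L}\|_{4,n}\le C(L/n)^{\gamma/2}$. So Hölder's inequality and the proof of (7.8) bound the first and last changes by $CL^{-\beta}(L/n)^{\gamma/2}$ in $\|\cdot\|_{2,n}$. For the second change, Lemma 3 gives
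$$\|\sinh(z\cdot X_i(y))-\sinh(\sigma_{i-L}\,z\cdot G_i(y))\|_{2,n}\le C\min\{1,|z|L^{-\beta/2}(L/n)^\kappa\}.$$
By (7.4) and (7.5), this change costs at most $CL^{-\beta}(L/n)^\kappa$ if $\ell\ge K$. If $\ell=0$ it costs at most $C\int\min(1,|z|n^{-\kappa})\,|\nu|(dz)$, which tends to $0$.

Both $M_i^L$ and $\tilde M_i^L$ have zero mean given $\mathcal F_{i-L}$. Lemma 1 and (7.16) now yield $\sum_L\mathcal S(M^L-\tilde M^L)=o(a_n)$. ∎

We use three standard facts about continuous martingales $M^n$ starting at $0$.

- **(M1)** If $(M_t^n)_n$ is uniformly integrable for each $t$, and the finite-dimensional laws converge to those of a continuous process, then the convergence is functional [1, Proposition 1.2].
- **(M2)** Functional convergence in law implies joint convergence with the brackets [14, Corollary VI.6.29].
- **(M3)** Suppose the $M^n$ are vectors of square-integrable integrals against $W$. If, in probability for each $t$, $\langle M^n\rangle_t\to\int_0^tA_sA_s^\top ds$ and $\langle M^n,W\rangle_t\to0$, then $M^n\to\int A\,dB$ stably [14, Theorem IX.7.3].

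**Lemma 7.** *Assume either (G) and (K$_\beta$) with $\beta>\frac12$, or (S$_{1/4}$). Let $\sigma\ge0$ be bounded, adapted and càdlàg, and let $\mathcal N^{n,j}$ correspond to $\mathbf p^j$. Then $a_n^{-1}\big(\int_0^t\sigma^{p^j}d\mathcal N^{n,j}\big)_{j\le d}$ converges stably to the limit in (3.3) or in Theorem 4(i), respectively.*

*Proof.* *Step 1: the Gaussian statistic.* We first show that for $\sigma\equiv1$, the vector $(n/a_n)(D(\mathbf p^j)^n_t)_j$ has the asserted finite-dimensional limits and is uniformly integrable. For $\beta>\frac12$ the limits are given by (2.1). Uniform integrability follows from Lemma 6, since $\|\mathcal N_t^n\|_2\le C\sqrt n\sum_LL^{1/2-\beta}\le C\sqrt n$.

Now let $\delta=\frac14$. Let $A^n$ be the Hessian of $\Phi(\cdot,1,\infty)$ at $0$. By non-degeneracy $A^n$ converges, and the entries of its limit add up to $\lambda_{\mathbf p}$. The second-chaos component of $f(G_i(0))$ is the centred version of $\frac12G_i(0)^\top A^nG_i(0)$. As $f$ is even, the remaining centred part has Hermite rank at least $4$.

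Arcones' inequality [2, Lemma 1] bounds the covariance of a function of Hermite rank $m$, evaluated at two jointly Gaussian standard vectors. The bound is a constant times its variance times the $m$th power of the largest cross-correlation. By (3.5), the remaining parts therefore have covariances $O(|i-j|^{-2})$, and their sum has variance $O(n)$.

Consider a linear combination of the second-chaos components with weights $\phi_j(i/n)$, where the $\phi_j$ are step functions. Since $\rho(m)\sim\frac38m^{-1/2}$, (3.5) shows that its variance is
$$a_n^2\Big(\frac9{64}\int_0^T\Big(\sum_j\lambda_{\mathbf p^j}\phi_j(s)\Big)^2ds+o(1)\Big).$$
Here we used that, for fixed $\varepsilon$, the lags outside $[1/\varepsilon,\varepsilon n]$ contribute only $O(n)$. The combination is a centred Gaussian quadratic form. Its eigenvalues are bounded by $C\sum_{m\le nT}|r_n(m)|\le C\sqrt n=o(a_n)$. By Lyapunov's theorem it is asymptotically normal. This proves the claim, with $\Sigma_{jl}=\frac9{64}\lambda_{\mathbf p^j}\lambda_{\mathbf p^l}$.

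*Step 2: brackets.* Combine Step 1 with Lemma 6 for $\sigma\equiv1$. Then (M1) and (M2) give $a_n^{-2}\langle\mathcal N^{n,j},\mathcal N^{n,l}\rangle_t\to\Sigma_{jl}t$ in probability. Since $\sigma$ is càdlàg, polarisation gives
$$a_n^{-2}\int_0^t\sigma_s^{p^j+p^l}d\langle\mathcal N^{n,j},\mathcal N^{n,l}\rangle_s\xrightarrow{P}\Sigma_{jl}\int_0^t\sigma_s^{p^j+p^l}ds .$$

*Step 3: the bracket with $W$.* In original time, $\langle\mathcal N^n,W\rangle_t=n^{-1/2}\sum_L\sum_i\xi_i^L$, where $\xi^L_i$ is the Lebesgue integral of $\mu_i$ over $(i-L,i-\ell]\cap[0,nt]$. By (7.8), $\|\xi_i^L\|_2\le CL^{1/2-\beta}$. For $m\ge L$,
$$E[\mu_i(u)\mid\mathcal F_{i-m}]=\int\sinh(z\cdot G_i(m))\,e(1,m)\,h_z(i-u)\,\nu(dz).$$
Hence $\|E[\xi_i^L|\mathcal F_{i-m}]\|_2\le CL^{1/2-\beta}(L/m)^{\beta/2}$, and so
$$|E\xi^L_i\xi^L_j|\le CL^{1-2\beta}\min\{1,(L/|i-j|)^{1/4}\}.$$
By (7.16) with $\kappa=\frac18$, $\|\langle\mathcal N^n,W\rangle_t\|_2=o(a_n)$.

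It follows that $a_n^{-1}\int_0^t\sigma^p_{[ms]/m}\,d\langle\mathcal N^n,W\rangle_s\to0$ in probability for fixed $m$. By the Kunita–Watanabe inequality and Step 2, letting $m\to\infty$ replaces $\sigma_{[ms]/m}$ by $\sigma_s$. Now (M3) applies. ∎

Lemmas 6 and 7 prove Theorems 1 and 4(i).

*Proof of Theorem 4(ii).* Here $\beta<\frac12$, $\alpha'>\beta$ and $n\tau_n^2\asymp n^{\beta-1}$. Take $N=[\varepsilon n]$. By Lemma 1 and (7.8), $\sum_L\mathcal S(M^L)\le C\sqrt n\,N^{1/2-\beta}$. Together with Lemma 5 this gives, for some $\kappa>0$,
$$\limsup_nE\sup_{t\le T}\Big|(n\tau_n)^2D(\mathbf p)^n_t-n\tau_n^2\sum_{i=N}^{[nt]}\Psi_i(N)\Big|\le C\varepsilon^\kappa.\tag{7.19}$$

In the $\nu$-integral for $\Psi_i(N)$, expand $\cosh U_i(N)$ to second order. Also expand $e(c,N)-e(c,\infty)$ to first order in $\int_N^\infty h_z^2$. By (7.1), (7.2) and (7.4), the errors are $O(N^{-2\beta})$ in $L^1$. Homogeneity gives $\int zz^\top e(c,\infty)\,\nu(dz)=c^{p/2-1}A^n$, with $A^n$ the Hessian defined above. Thus
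$$\Psi_i(N)=\tfrac12\sigma_{i-N}^{p-2}\Big\{X_i(N)^\top A^nX_i(N)-\sigma_{i-N}^2\int_N^\infty\mathbf h^\top A^n\mathbf h\Big\}+O_{L^1}(N^{-2\beta}).$$
For fixed $\varepsilon$, the errors contribute $O(n^{-\beta})$ to the sum in (7.19).

Fix $s\in(\varepsilon,T]$ and let $i=[ns]$. In original time, each component of $n\tau_nX_i(N)$ is a stochastic integral whose integrand tends a.e. to $g'(s-u)\sigma_u1_{\{u<s-\varepsilon\}}$. These integrands are bounded on $[-x_0,T]$, and dominated by $|g'(-u)\sigma_u|$ for $u<-x_0$. So the integrals converge in $L^2$, boundedly in $s$.

Similarly, each entry of $(n\tau_n)^2\int_N^\infty\mathbf h\mathbf h^\top$ tends to $\int_\varepsilon^\infty g'^2$. The frozen volatility tends to $\sigma_{s-\varepsilon}$ for a.e. $s$. By dominated convergence, the sum in (7.19) can be replaced by $\frac12\lambda_{\mathbf p}\mathcal R_t^\varepsilon$.

Apply this first with $k=1$ and power $p$, for which $\lambda_{\mathbf p}\ne0$. The triangle inequality gives
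$$E\sup_{t\le T}|\mathcal R_t^\varepsilon-\mathcal R_t^{\varepsilon'}|\le C(\varepsilon^\kappa+\varepsilon'^\kappa),$$
so $\mathcal R$ exists. For general $\mathbf p$, let $\varepsilon\downarrow0$ in (7.19). ∎

### 7.5. Proofs of Theorems 2 and 3

Absorbing the sign of $\sigma$ into $W$ changes neither $Y$ nor the law of $G$. We may therefore assume $\sigma\ge0$. In both theorems $\beta>\frac12$. By Lemma 7, it is enough to show that the supremum in (7.18) is $o_P(\sqrt n)$.

*Proof of Theorem 2.* By stopping, assume that the $\gamma$-Hölder norm of $\sigma$ on the original interval $[-1,T]$ is bounded. Let $p'=p\wedge2$. The hypotheses allow us to choose $\gamma_0$ with $1/(2p')<\gamma_0<\min(\gamma,\beta/2)$. Put
$$\eta=n^{-\gamma_0},\qquad\tilde\sigma_u=(\sigma_u^2+\eta^2)^{1/2},\qquad\varepsilon_n=\eta^{p'}\log n+n^{-(\gamma\wedge\beta)}.$$
Then $\varepsilon_n\log n=o(n^{-1/2})$. Redefine $\Psi_i(\ell)=\Psi(X_i(\ell),\tilde\sigma^2_{i-\ell},\ell)$. Fix a step, and let $\Delta=(L/n)^\gamma$ and $\xi_i^L=\Psi_i(\ell)-\Psi_i(L)$.

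For $\eta\le a\le C$ we have
$$L^{-\beta/2}\Delta\le C\eta,\qquad a^{p-2}\eta^2\le C\eta^{p'},\qquad a^{p-1}L^{-\beta}\Delta\le C\varepsilon_n.\tag{7.20}$$
For the last bound, use the first one if $p\le1$, and use $L^{-\beta}\Delta\le Cn^{-(\gamma\wedge\beta)}$ if $p>1$.

Repeat the decomposition (7.9), now for all $m\le i+n$. The bounded pieces have sub-Gaussian norms at most $Cm^{-\beta/2}(m/n)^\gamma$. The unbounded piece has sub-Gaussian norm at most $Cn^{-\beta/2}$. So $X_i(y)-\sigma_{i-L}G_i(y)$ has sub-Gaussian norm at most $C\eta$. With $\underline a=\min_{[i-L,i]}\tilde\sigma$, it follows that
$$|X_i(y)|\le\Upsilon\,(\underline aL^{-\beta/2}+\eta)\le2\Upsilon\underline a,\qquad y\in[\ell,L],\tag{7.21}$$
where the variables $\Upsilon=\Upsilon_i(y)$ are uniformly sub-Gaussian.

For a scale $y$, let $\psi_y(x)=\Psi(x,1,y)$. Both $\psi_y$ and its radial derivative $\partial_a\psi_y(ax)|_{a=1}$ are bounded by $C(|x|^2+(1+y)^{-\beta})e^{k|x|}$. For $y\ge K$ this follows from (7.4) and (7.5) at $c=1$. For $y=0$ it follows from homogeneity of $f$.

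Since $\Psi(x,a^2,y)=a^p\psi_y(x/a)$, (7.20) and (7.21) give, for $y\in\{\ell,L\}$ and $\underline a\le a\le C$,
$$|\Psi(X_i(y),a^2,y)|+a\,|\partial_a\Psi(X_i(y),a^2,y)|\le\Upsilon'\,(a^pL^{-\beta}+\eta^{p'}),\tag{7.22}$$
where $\Upsilon'$ has bounded moments. In particular, $\|\xi_i^L\|_2\le C(L^{-\beta}+\varepsilon_n)$.

We next show that
$$E\big|E[\xi_i^L\mid\mathcal F_{i-L}]\big|\le C\varepsilon_n.\tag{7.23}$$
In $\Psi_i(\ell)$, replace $\tilde\sigma_{i-\ell}$ by $a=\tilde\sigma_{i-L}$. Integrating the derivative bound in (7.22) and using (7.20), this costs at most $C\varepsilon_n$ in $L^1$. Now apply Itô's formula to $X_i/a$, as in (7.14). The drift is
$$\frac{a^{p-2}}2\int\!\!\int_\ell^L\cosh(U_i(y)/a)\,e(1,y)\,(\sigma_{i-y}^2-a^2)\,h_z(y)^2\,dy\,\nu(dz).$$
Here $|\sigma_{i-y}^2-a^2|\le C(a\Delta+\Delta^2+\eta^2)$, and the hyperbolic cosine has bounded moments by (7.21). So (7.4), (7.5) and (7.20) give (7.23).

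For a fixed step, we claim that $\max_i\|\xi_i^L-\tilde M_i^L\|_2\to0$. With $a=\sigma_{i-L}$, homogeneity and (7.14) for constant volatility give
$$\Psi(aG_i(\ell),a^2,\ell)-\Psi(aG_i(L),a^2,L)=a^p\int_{i-L}^{i-\ell}\mu_i\,dW .$$
The right side differs from $\tilde M_i^L$ by $o(1)$ in $L^2$. The left side differs from $\xi_i^L$ by $o(1)$ in $L^2$. This is because $\Psi(\cdot,\cdot,y)$ is locally uniformly continuous on $\mathbb R^k\times[0,\infty)$ and has polynomial growth, both uniformly in $n$.

By Lemma 1, each fixed step thus satisfies $\mathcal S(\xi^L-\tilde M^L)=o(\sqrt n)$. Every step satisfies
$$\mathcal S(\xi^L-\tilde M^L)\le C\sqrt nL^{1/2-\beta}+Cn\varepsilon_n .$$
There are $O(\log n)$ steps, so the sum over all of them is $o(\sqrt n)$.

Finally, $\sum_i\|\Psi_i(L(i))\|_1=o(\sqrt n)$ by (7.22). For $u\in[i-1,i]$ we have
$$|\tilde\sigma_i^p-\sigma_u^p|\le C\big(\eta^{p'}+n^{-\gamma(p\wedge1)}\big)=o(n^{-1/2}).$$
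Together with (7.17), this proves (7.18). ∎

*Proof of Theorem 3.* Now $\mu(x,c,y)=2xh(y)$, and Itô's formula gives
$$X_i(0)^2=X_i(L(i))^2+\sum_{L\le i}M_i^L+\int_0^{L(i)}h(y)^2c_{i-y}\,dy .$$
The first terms add up to $o(\sqrt n)$ in $L^1$, by (7.1).

Since $|\sigma_t-\sigma_s|^2\le|c_t-c_s|$, we have $[\sigma]_2(\Delta)\le C\Delta^{H/2}$, and truncation preserves this. Moreover,
$$M_i^L-\tilde M_i^L=2\int_{i-L}^{i-\ell}h(i-u)\,\sigma_u\big(X_i(i-u)-\sigma_uG_i(i-u)\big)\,dW_u .$$
Lemma 3 therefore gives $\|M^L-\tilde M^L\|_{2,n}\le CL^{-\beta}(L/n)^\kappa$ for some $\kappa>0$. By Lemma 1, (7.16) and (7.17), the martingale terms can be replaced by $\int\sigma^2d\mathcal N^n$.

It remains to show that, uniformly in $j\le nT$,
$$\sum_{i=K}^j\int_0^{L(i)}h(y)^2c_{i-y}\,dy-\int_0^jc_u\,du=o_P(\sqrt n).\tag{7.24}$$
For fixed $y$, the sum of $c_{i-y}1_{\{L(i)\ge y\}}$ differs from $\sum_{i=1}^jc_{i-\{y\}}$ by at most $C\min(1+y,n)$. Here $\{y\}$ is the fractional part of $y$. By (K$_\beta$), $\int h(y)^2\min(1+y,n)\,dy=o(\sqrt n)$. Up to $o(\sqrt n)$, the left side of (7.24) is thus the integral of
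$$\sum_{i=1}^jd_i(x),\qquad d_i(x)=c_{i-x}-c_{i-1},\tag{7.25}$$
against a deterministic signed measure on $[0,1]$ of total variation at most $2$.

We need only a bound in probability, so in (7.25) we may return to the untruncated $c$. We may also assume $\theta\le\frac12$. By (3.1),
$$\|E[d_i(x)|\mathcal F_{i-m}]\|_2\le Cn^{-H}(1+m)^{-\theta},\qquad 0\le m\le i.$$
Telescope these conditional expectations along $m=0,1,2,4,\ldots\le i$ and apply Lemma 1. This gives $\mathcal S(d(x))\le Cn^{1-H-\theta}\log n=o(\sqrt n)$, uniformly in $x$. ∎

### 7.6. Proof of Proposition 1

This subsection uses original time throughout.

*Smooth maps.* Let $S^1,\dots,S^m$ be $\alpha$-regular, with a common $\gamma$, and let $\varphi$ have bounded first and second derivatives. The first-order Taylor remainder of $\varphi(S_t)-\varphi(S_s)$ is at most $C\min(|S_t-S_s|,|S_t-S_s|^2)$. For $r\in(1,2]$, its $[\cdot]_r$ norm is therefore $O(\Delta^{2\gamma/r})$. This is $o(\Delta^\alpha)$ for $r$ near $1$.

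The new coefficients $\partial_l\varphi(S)b^j$ have exponent $\theta_j\wedge\gamma$, and $H_j+\gamma>\alpha$. So $\varphi(S)$ is $\alpha$-regular.

A general $\varphi$ agrees on $\{|x|\le M,\ \varphi\ge1/M\}$ with such a function taking values in a compact subset of $(0,\infty)$. It thus suffices to show that each process in (a)–(c) agrees with an $\alpha$-regular process outside an event of small probability.

*Case (b).* Stop the process when its Hölder constant becomes large, and take the sum in (3.2) empty.

*Case (c).* We may assume $H+\theta<1$. With $\Delta=t-s$,
$$\int_{\mathbb R}(\tilde g(u+\Delta)-\tilde g(u))^2du\le C\Delta^{2H},\qquad\int_x^\infty(\tilde g(u+\Delta)-\tilde g(u))^2du\le C\Delta^2x^{2H-2}.$$
Hence $S$ has type $(H,1-H)$, and so does the process $Z$ obtained by setting $v\equiv1$.

Take $b=v$. Cut the integrals in $R_{s,t}$ at the points $s-2^j\Delta$, $j\ge0$, and freeze $v$ at the left endpoint of each piece, as in (7.9). The $j$th piece has $L^{3/2}$ norm at most $C\Delta^H2^{-j(1-H)}(2^j\Delta)^\theta$. Summing gives $\|R_{s,t}\|_{3/2}\le C\Delta^{H+\theta}=o(\Delta^\alpha)$.

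*Case (a).* It suffices to treat $\alpha=\frac12$, and we take $r=\frac32$. A semimartingale is prelocally in $\mathcal H^2$ [18, Chapter IV, Theorem 13]. So, outside an event of small probability, $S=S_0+A+M$ on $[0,T]$. Here $M$ is a square-integrable martingale and the total variation of $A$ is square integrable. Then $[S]_2(\Delta)\le C\Delta^{1/2}$ and $[A]_r(\Delta)\le C\Delta^{1/r}=o(\Delta^{1/2})$.

Split $M=M'+M''$, where $M'$ is continuous with absolutely continuous bracket and the measure $\mathfrak m=d[M'',M'']$ is singular. By the Burkholder–Davis–Gundy inequality,
$$\Delta^{-r/2}[M'']_r(\Delta)^r\le CE\sup\Delta^{1-r/2}\sum_j\mathfrak m((s_j,t_j])^{r/2}.$$
By Hölder's inequality, $l$ intervals of total mass $x$ contribute at most $(l\Delta)^{1-r/2}x^{r/2}$.

For a given path, choose a compact Lebesgue null set that carries all but $\varepsilon$ of the mass of $\mathfrak m$. The intervals meeting it have $l\Delta\to0$, and the others have total mass at most $\varepsilon$. So the supremum tends to $0$. It is dominated by $C\mathfrak m([0,T])^{r/2}$, and therefore $[M'']_r(\Delta)=o(\Delta^{1/2})$.

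By the representation theorem for continuous martingales, after extending the space and $\mathbf W$ we can write $M'=\int v\cdot d\mathbf W$ with $v\in L^2(dt\otimes P)$. Approximate $v$ by a bounded adapted step process $b$ with deterministic jump times, and take for the $Z^j$ the components of $\mathbf W$. Then $H_j=\theta_j=\frac12$ are admissible, and
$$[R]_2(\Delta)\le\Delta^{1/2}\|v-b\|_{L^2(dt\otimes P)}+O(\Delta).$$
This gives (3.2). ∎

### 7.7. Proof of Theorem 5

The limit in (3.3) is centred. For (i) and (ii) it therefore suffices to find a subsequence along which $\sqrt nD_1^n$ is bounded in $L^2$ and has means bounded away from $0$.

In these two cases, given $\sigma$, the vector $(X_i(0))_{i\le n}$ is Gaussian. Its covariance matrix lies between two positive multiples of $(r_n(|i-j|))_{i,j}$ in the positive semidefinite order. By (G), the sum of its squared correlations is $O(n)$. The centred function $|x|^p$ has Hermite rank $2$, so $\operatorname{var}(\sqrt nD^n_1\mid\sigma)\le C$. Only the conditional mean remains to be studied.

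*(i)* The $1$-periodic functions $P_n(u)=\sum_{i\in\mathbb Z}h_n(i-u)^2$ have mean $1$. They converge in $L^1(0,1)$ to the analogous function $P$ built from $h_\infty$.

The function $P$ is not a.e. constant. For $\delta<0$ it is unbounded. For $\delta>0$, the difference $P(-x)-P(0)$ is asymptotic to a negative multiple of $x^\delta$ as $x\downarrow0$. So there is $\phi(u)=\cos(2\pi lu+\phi_0)$, with $l\ge1$ an integer, such that $\int_0^1P\phi\ne0$.

With $n_j=j!$, define
$$\sigma_s^2=1+\sum_{j\ge4}n_j^{-1/2}\phi(n_js).$$
This function is $1$-periodic and at least $\frac12$. It is Hölder continuous of order $\frac12$, because $\sum_jn_j^{-1/2}\min(1,n_j\Delta)\le C\Delta^{1/2}$. By periodicity,
$$ED_1^n=\int_0^1(P_n(ns)-1)\,\sigma_s^2\,ds .$$
Take $n=n_j$ with $j>l$. The terms of $\sigma^2$ before the $j$th contribute nothing, by orthogonality. The later terms contribute $O(n_{j+1}^{-1/2})$. Hence $\sqrt{n_j}\,ED_1^{n_j}\to\int_0^1P\phi\ne0$.

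*(ii)* The process $S=\sigma^p$ is stationary, with covariance function $\frac12\exp(-|t|^{1/2}/2)$. In rescaled time, write
$$E\big[|X_i(0)|^p\mid\sigma\big]=\rho_{\mathbf p}^{(n)}\Big(\int h(y)^2\sigma_{i-y}^2dy\Big)^{p/2}=\rho_{\mathbf p}^{(n)}\Big(\int h(y)^2S_{i-y}\,dy+\mathcal J_i\Big).$$
Here $\rho^{(n)}_{\mathbf p}=E|Q_1|^p$ does not depend on $n$.

Since $p\ne2$, the second derivative of $c\mapsto c^{p/2}$ has constant sign, and its modulus is bounded above and below on the range of $\sigma^2$. So the Jensen gaps $\mathcal J_i$ all have the same sign, and
$$|\mathcal J_i|\asymp\iint h(x)^2h(y)^2(S_{i-x}-S_{i-y})^2\,dx\,dy .$$
As $\delta<\frac14$, the integrals $\int h_n(x)^2x^{1/2}dx$ are bounded. This gives $\|\mathcal J_i\|_2\le Cn^{-1/2}$. Fatou's lemma gives $\liminf\sqrt n\,E|\mathcal J_i|>0$.

The covariance function of $S$ is convex on $(0,\infty)$, so increments over disjoint intervals have non-positive covariance. Hence $E|\sum_{i\le n}(S_{i-x}-S_{i-1})|^2\le C\sqrt n$ for $x\in[0,1]$. The reduction leading to (7.25) then shows that
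$$\sum_{i\le n}\int h(y)^2S_{i-y}\,dy-\int_0^nS_u\,du=o(\sqrt n)\quad\text{in }L^2.$$
Thus $\sqrt nD_1^n$ is bounded in $L^2$, and its mean stays away from $0$.

*(iii)* Take $\sigma\geq0$ smooth, nonzero and supported in $[-2,-1]$. The right side of (3.3) is then $0$. The process $Y$ is $C^1$ on $[0,1]$, so
$$(n\tau_n)^pD_1^n\to\int_0^1|Y_s'|^pds>0\quad\text{a.s.}$$
Since $(n\tau_n)^p\asymp n^{(1-2\delta)p/2}=O(\sqrt n)$, the sequence $\sqrt nD^n_1$ does not tend to $0$ in probability. ∎
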